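\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\V}{\mathcal V}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\let\phi\varphi
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\title[An elementary proof of a Levinson type theorem]{Polygons and their chords: an elementary proof of the Levinson type theorem on complex domains}
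\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G.\,Cotti, D.\,Guzzetti and D.\,Masoero proved that a holomorphic system $Y'=(\La+R)Y$, with $\La$ diagonal, has exactly one fundamental solution of the form $(I_n+o(1))\exp\int\La$ on a sectorial domain of opening greater than $\pi$, provided that $\La$ satisfies the \emph{$L$-condition} and $R$ the \emph{good decay condition}. In this paper, we give a short proof of their theorem, in its full generality, which never leaves the finite-dimensional space of solutions of the system. We solve a two-point boundary value problem on a large polygonal arc, estimate the solution along the chords of the arc, and let the arc grow. A single inequality yields existence, uniqueness and an explicit error bound. No function space, integral operator, deformation of contours or fixed point argument is needed.

As a consequence, we also obtain the version of the theorem with parameters, with two of its hypotheses removed.
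\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent 1.1. {\bf Perturbations of diagonal systems.}
Let $\La$ and $R$ be holomorphic $n\times n$ matrices, with $\La$ diagonal. We study the system
\begin{equation}\label{ode}
\frac{dY}{dz}=\bigl(\La(z)+R(z)\bigr)Y,\qquad z\in\HH_{I,a}.
\end{equation}
The domain $\HH_{I,a}$ lies in the universal cover of $\C^*$. It is swept out by the straight lines at distance at least $a>0$ from the origin whose normal direction belongs to an open interval $I\subseteq\R$, of any length. Fix $z_o\in\HH_{I,a}$ and put $Q(z)=\int_{z_o}^z\La(t)\,dt$. If $R=0$, then $e^{Q}$ solves \eqref{ode}. For general $R$ one asks:

\begin{center}
{\bf Q: }\emph{When does \eqref{ode} have one and only one solution with $Ye^{-Q}\to I_n$ at infinity?}
\end{center}

G.\,Cotti, D.\,Guzzetti and D.\,Masoero \cite{CGM25} found two conditions which together suffice. The \emph{$L$-condition} asks that each $\re\int(\La_{ii}-\La_{jj})\,dt$, taken over oriented segments of the lines, be bounded on at least one side. The \emph{good decay condition} asks that the $L^1$-norm of $R$ on a line tend to zero as the line recedes from the origin. Both are required uniformly for directions in compact subsets of $I$.

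\begin{thm}[{\cite[Th.\,2.6]{CGM25}}; Theorem \ref{main} below]\label{intro}
Under these two conditions, exactly one fundamental matrix solution of \eqref{ode} satisfies $Y=(I_n+o(1))e^{Q}$ as $z\to\infty$ in $\HH_{J,a}$, for every compact interval $J\subset I$.
\end{thm}

The purpose of this paper is to give a simpler proof of this theorem.

\medskip
\noindent 1.2. {\bf Description of the proof.}
The proof in \cite{CGM25} uses two improper integral operators on a Banach space of holomorphic functions. One has to show that the integrals converge, that they are independent of the line chosen through the point $z$, that they are holomorphic in $z$ and continuous up to the boundary, and that they vanish at infinity \cite[Lemma 2.8]{CGM25}. One then shows that an integral equation is equivalent to the asymptotic problem \cite[Lemma 2.9]{CGM25}, and solves it by contraction.

Most of this work serves to turn a fixed point into a holomorphic solution. But the solutions of \eqref{ode} already exist on the whole domain, and the only issue is to select one. We select it as follows, writing $Z=Ye^{-Q}$.
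\begin{enumerate}
\item Along a path made of boundedly many segments of distant lines, $Z$ is controlled by $n^2$ numbers: the value of each entry at one of the two ends of the path (Lemma \ref{estimate}). By a dimension count, these numbers can be prescribed.
\item We prescribe the entries of $I_n$ at the ends of a polygonal arc circumscribed about the circle $|z|=r$. Replacing part of the arc by a chord does not move its ends (Lemma \ref{chords}). Hence \emph{the same} solution is close to $I_n$ along all the admissible chords, and these fill a two-dimensional region.
\item We let $r\to\infty$ and apply the Bolzano--Weierstrass theorem.
\end{enumerate}
Apart from calculus and linear algebra, the only input is the unique solvability of the Cauchy problem for a linear system on a simply connected domain, which \cite{CGM25} uses as well.

\medskip
\noindent 1.3. {\bf Consequences.}
The inequality of step (1), applied to a single line, proves uniqueness and gives an explicit error bound (Corollary \ref{rate}), which contains \cite[Cor.\,2.7]{CGM25}. If the system depends on parameters, Montel's theorem takes the place of the Bolzano--Weierstrass theorem. This gives \cite[Th.\,2.21]{CGM25} without the integrable majorants for $\La$ and $R$ that are assumed there (Theorem \ref{param}). We do not revisit the results of \cite{CGM25} on subdominant solutions, or the applications given in that paper.

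\medskip
\noindent 1.4. {\bf Historical remarks.}
The statement of Theorem \ref{intro} and its two hypotheses are due to \cite{CGM25}. So is the observation that, under these hypotheses, uniqueness comes from using entire lines rather than rays. That work is the subject of the review \cite{Guz26}. We know of no earlier proof of the theorem other than the one described above.

The model on the real half-line is N.\,Levinson's theorem \cite{Lev48}; see also \cite{CL55,Eas89}. From it we take the device of integrating each entry from the end at which the exponential kernel stays bounded, and Lemma \ref{estimate} is Levinson's estimate in a priori form. In the complex domain, paths along which such kernels are controlled are a classical tool \cite{Was65,Olv74,Fed93}.

The principle that a dichotomy makes a two-point boundary value problem well conditioned is familiar in numerical analysis, through the work of R.M.M.\,Mattheij and F.R.\,de Hoog \cite{Mat82,dHM87}. Exhausting a singular problem by regular boundary value problems is also an old idea, used for instance in Weyl's theory \cite[Ch.\,9]{CL55}. For second order equations on the real line, asymptotics were obtained without successive approximations by G.\,Metafune and M.\,Sobajima \cite{MS17}. What we add is the use of chords, which allows one finite boundary value problem to serve all the directions at once.

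\medskip
\noindent 1.5. {\bf Plan of the paper.}

\smallskip
Sections \ref{secnot}--\ref{secmain} -- We recall the hypotheses and state the theorem.

\smallskip
Sections \ref{sectools}--\ref{secproof} -- We prove the two lemmas and deduce the theorem.

\smallskip
Section \ref{secparam} -- We treat the dependence on parameters.

\section{The Levinson type theorem via finite boundary value problems}

\subsection{Notations}\label{secnot}
A point $z$ of the universal cover $\widetilde{\C^*}$ is determined by $|z|>0$ and $\arg z\in\R$. For $\phi\in\R$, $b>0$ and an interval $J\subseteq\R$, set
\[
\ell_{\phi,b}:=\Bigl\{z\colon |\arg z-\phi|<\frac\pi2,\ \ |z|\cos(\arg z-\phi)=b\Bigr\},
\qquad
\HH_{J,b}:=\bigcup_{\phi\in J}\ \bigcup_{c\geq b}\ell_{\phi,c}.
\]
Each line $\ell_{\phi,b}$ is oriented by \emph{decreasing argument}, and $w\leq z$ means that $w$ precedes or equals $z$. These are the domains and orientations of \cite{CGM25}.

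We fix $a>0$ and a non-empty open interval $I$. From now on, $J$ and $J'$ denote non-empty compact subintervals of $I$. For $J=[\alpha,\beta]$, put
\[
\Theta_J:=\Bigl[\alpha-\frac\pi2,\ \beta+\frac\pi2\Bigr],\qquad J_\eta:=[\alpha-\eta,\ \beta+\eta],
\]
where $0<\eta<\pi/2$ is small enough that $J_\eta\subset I$. Points of $\HH_{J,a}$ have their argument in $\Theta_J$. Every point of $\Theta_J$ is within $\pi/2-\eta$ of $J_\eta$, so
\begin{equation}\label{sector}
\arg z\in\Theta_J\quad\Longrightarrow\quad z\in\HH_{J_\eta,\,|z|\sin\eta}.
\end{equation}

The set $\HH_{I,a}$ is simply connected, being convex in the coordinate $\log z$. A function is called holomorphic on it if it is holomorphic on a neighbourhood. The choice of matrix norm affects neither the hypotheses nor the theorem. We take $|A|:=\max_{i,j}|A_{ij}|$, so that $|AB|\leq n|A||B|$.

\subsection{The main theorem}\label{secmain}
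Let $\La,R\colon\HH_{I,a}\to\gl(n,\C)$ be holomorphic, with $\La$ diagonal, and let $Q(z)=\int_{z_o}^z\La(t)\,dt$ for some $z_o\in\HH_{I,a}$.

\begin{defn}\label{defL}
We say that $\La$ satisfies the \emph{$L$-condition} if for every $J$ there are a constant $K_J\geq0$ and signs $s_{ij}=s_{ij}(J)\in\{1,-1\}$, $1\leq i,j\leq n$, such that
\begin{equation}\label{L}
s_{ij}\,\re\int_w^z\bigl(\La_{ii}(t)-\La_{jj}(t)\bigr)\,dt\leq K_J
\end{equation}
whenever $w\leq z$ on a line $\ell_{\phi,b}$ with $\phi\in J$ and $b\geq a$. We fix one such choice for each $J$.
\end{defn}

\begin{defn}\label{defR}
We say that $R$ satisfies the \emph{good decay condition} if for every $J$
\begin{equation}\label{M}
M_J(b):=\sup_{\phi\in J,\ c\geq b}\ \int_{\ell_{\phi,c}}|R(t)|\,|dt|\ \longrightarrow\ 0\qquad\text{as }b\to+\infty.
\end{equation}
\end{defn}

\begin{rem}
Definition \ref{defL} is equivalent to \cite[Def.\,2.1]{CGM25}: the alternatives ($L$-1) and ($L$-2) there give $s_{ij}=1$ and $s_{ij}=-1$, respectively. In \cite[Def.\,2.2]{CGM25} it is also assumed that the integrals in \eqref{M} are finite for all $c\geq a$. We do not need this.
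\end{rem}

\begin{thm}\label{main}
Suppose that $\La$ satisfies the $L$-condition and $R$ the good decay condition. Then \eqref{ode} has exactly one holomorphic solution $Y\colon\HH_{I,a}\to GL(n,\C)$ such that, for every $J$,
\begin{equation}\label{asym}
Y(z)=\bigl(I_n+o(1)\bigr)e^{Q(z)}\qquad\text{as }z\to\infty\text{ in }\HH_{J,a}.
\end{equation}
Moreover, \eqref{asym} holds uniformly in the closed sector $\arg z\in\Theta_J$.
\end{thm}

\begin{cor}\label{rate}
The solution $Y$ of Theorem \ref{main} satisfies
\begin{equation}\label{bound}
\sup_{\HH_{J,b}}\bigl|Ye^{-Q}-I_n\bigr|\leq 2n\,e^{K_J}M_J(b)
\end{equation}
for all $J$ and $b\geq a$ such that the right-hand side is at most $1$. If $\delta>0$ and $R=O(|z|^{-1-\delta})$ on each $\HH_{J,a}$, then the term $o(1)$ in \eqref{asym} is $O(|z|^{-\delta})$.
\end{cor}

\subsection{The boundary maps $B_\gamma$, and the polygons $\Gamma_r$}\label{sectools}
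Let $\V$ be the vector space of the functions $Z=Ye^{-Q}$, where $Y$ runs over all $n\times n$ matrix solutions of \eqref{ode} on $\HH_{I,a}$, invertible or not. Equivalently, $\V$ is the space of solutions of the linear system
\begin{equation}\label{Z}
Z'=\La Z-Z\La+RZ.
\end{equation}
Since $\HH_{I,a}$ is simply connected, evaluation at any point is an isomorphism $\V\to\gl(n,\C)$. In particular $\dim\V=n^2$, and a sequence in $\V$ which converges at one point converges at every point, to an element of $\V$.

\begin{defn}
Let $N\geq1$ and $b\geq a$. A \emph{$(J,N,b)$-path} $\gamma$ is a concatenation of at most $N$ bounded segments, each lying on a line $\ell_{\phi,c}$ with $\phi\in J$, $c\geq b$, and oriented like that line. Let $p_{ij}$ be the initial point of $\gamma$ if $s_{ij}(J)=1$, and its final point if $s_{ij}(J)=-1$. The \emph{boundary map} of $\gamma$ is the linear map
\[
B_\gamma\colon\V\to\gl(n,\C),\qquad (B_\gamma Z)_{ij}:=Z_{ij}(p_{ij}).
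\]
\end{defn}

For a given $J$, the map $B_\gamma$ depends only on the initial and final points of $\gamma$. Put
\[
\eps_{J,N}(b):=2nN\,e^{NK_J}M_J(b).
\]
This is a non-increasing function of $b$, and it tends to $0$ as $b\to+\infty$.

\begin{lem}\label{estimate}
Let $\gamma$ be a $(J,N,b)$-path, with $\eps_{J,N}(b)\leq1$. For all $Z\in\V$ and $\kappa\in\{0,1\}$,
\begin{equation}\label{apriori}
\max_\gamma|Z-\kappa I_n|\ \leq\ 2e^{NK_J}\,|B_\gamma Z-\kappa I_n|+\kappa\,\eps_{J,N}(b).
\end{equation}
\end{lem}

\begin{proof}
Put $X=Z-\kappa I_n$ and $x=\max_\gamma|X|$, which is finite because $\gamma$ is compact. Fix $i,j$ and $z\in\gamma$. By \eqref{Z} we have $X_{ij}'=(\La_{ii}-\La_{jj})X_{ij}+(RZ)_{ij}$. Integrating along $\gamma$,
\[
X_{ij}(z)=E(p_{ij})\,X_{ij}(p_{ij})+\int_{p_{ij}}^zE(t)\,(RZ)_{ij}(t)\,dt,
\qquad E(t):=\exp\int_t^z(\La_{ii}-\La_{jj}).
\]
The arc from $p_{ij}$ to $z$ follows the orientation of $\gamma$ if $s_{ij}=1$, and runs against it if $s_{ij}=-1$. In both cases, for $t$ on this arc, \eqref{L} says that each of the at most $N$ straight pieces from $t$ to $z$ contributes at most $K_J$ to $\log|E(t)|$. Thus $|E(t)|\leq e^{NK_J}$. Since $|RZ|\leq n|R|(x+\kappa)$ on $\gamma$, and $\int_\gamma|R|\,|dt|\leq NM_J(b)$, we obtain
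\[
x\leq e^{NK_J}\,|B_\gamma Z-\kappa I_n|+\tfrac12\,\eps_{J,N}(b)\,(x+\kappa).
\]
The coefficient of $x$ on the right is at most $1/2$, and \eqref{apriori} follows.
\end{proof}

The second lemma is plane geometry; see Figure \ref{fig}.

\begin{lem}\label{chords}
For every $J$ there exist $J'$, $N$, and a family of $(J',N,r)$-paths $\Gamma_r$, $r\geq a$, with the following property. If $b\geq a$, $z\in\HH_{J,b}$ and $|z|<r$, then $z$ lies on a $(J',N,b)$-path with the same initial and final points as $\Gamma_r$.
\end{lem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.35,>=stealth]
\draw[dotted] (0,0) circle (1);
\draw[dashed] (0.45,2) node[right]{$\ell_{\phi,c}$} -- (0.45,-2);
\draw (105:2) -- (22.5:1.0824) -- (-22.5:1.0824) -- (-105:2);
\draw[very thick,->] (105:2) -- (0.45,0.964) -- (0.45,-0.964) -- (-105:2);
\fill (105:2) circle (0.035);
\fill (0,0) circle (0.02) node[left]{$0$};
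\fill (0.45,0.964) circle (0.035) node[above right]{$u$};
\fill (0.45,-0.964) circle (0.035) node[below right]{$v$};
\fill (0.45,0.25) circle (0.035) node[right]{$z$};
\node[right] at (1,-0.1) {$\Gamma_r$};
\end{tikzpicture}
\caption{The polygon $\Gamma_r$, circumscribed about the circle of radius $r$. The thick path takes the chord through $z$ and has the same ends as $\Gamma_r$.}
\label{fig}
\end{figure}

\begin{proof}
Since $I$ is open, the open intervals of radius $\pi/2$ centred at points of $I$ cover the compact set $\Theta_J$. Hence there is a finite set $F\subset I$ with $\dist(\theta,F)<\pi/2$ for all $\theta\in\Theta_J$. Take $J'\supseteq J\cup F$ and $N=\#F+2$. Let $\Gamma_r$ be the curve with polar equation
\[
\rho=\frac{r}{\cos\dist(\theta,F)},\qquad\theta\in\Theta_J,
\]
traversed with $\theta$ decreasing. The angles $\theta$ for which a given $\psi\in F$ is a nearest point of $F$ form an interval, and over it this is the equation of $\ell_{\psi,r}$. So $\Gamma_r$ is a $(J',\#F,r)$-path.

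Now let $z\in\ell_{\phi,c}$, with $\phi\in J$ and $b\leq c\leq|z|<r$. The function
\[
\theta\longmapsto\frac{c}{\cos(\theta-\phi)}-\frac{r}{\cos\dist(\theta,F)}
\]
is continuous on $\left]\phi-\pi/2,\phi+\pi/2\right[\subset\Theta_J$ and negative at $\arg z$. It tends to $+\infty$ at both ends, because its second term is bounded on $\Theta_J$. Therefore $\ell_{\phi,c}$ meets $\Gamma_r$ at points $u,v$ with $\arg u>\arg z>\arg v$. Replace the arc of $\Gamma_r$ from $u$ to $v$ by the segment of $\ell_{\phi,c}$ from $u$ to $v$. This increases the number of segments by at most two, and gives the required path.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{secproof}
We first fix $J$, and show that exactly one $Z\in\V$ tends to $I_n$ at infinity in $\HH_{J,a}$.

\smallskip
\noindent\emph{Uniqueness.} The difference $D\in\V$ of two such elements tends to $0$ in $\HH_{J,a}$. Choose a point $z$ on a line $\ell_{\phi,b}$ with $\phi\in J$, $b\geq a$ and $\eps_{J,1}(b)\leq1$. For every segment $\gamma\ni z$ of this line, \eqref{apriori} with $\kappa=0$ gives $|D(z)|\leq2e^{K_J}|B_\gamma D|$. As $\gamma$ exhausts the line, $B_\gamma D\to0$. Hence $D(z)=0$, and so $D=0$.

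\smallskip
\noindent\emph{Existence.} Apply Lemma \ref{chords} to $J_\eta$, obtaining $J'$, $N$ and $\Gamma_r$. Write $\eps=\eps_{J',N}$, and choose $b_0\geq a$ with $\eps(b_0)\leq1$. For $r\geq b_0$, the map $B_{\Gamma_r}$ is injective, by \eqref{apriori} with $\kappa=0$. As $\dim\V=n^2$, it is bijective. Define $Z_r\in\V$ by
\begin{equation}\label{bvp}
B_{\Gamma_r}Z_r=I_n.
\end{equation}
The paths $\gamma$ provided by Lemma \ref{chords} have the same ends as $\Gamma_r$, so $B_\gamma Z_r=I_n$ for all of them. Thus \eqref{apriori} with $\kappa=1$ gives
\begin{equation}\label{key}
|Z_r(z)-I_n|\leq\eps(b)\qquad\text{for } b\geq b_0,\quad z\in\HH_{J_\eta,b},\quad r>|z|.
\end{equation}
Fix $z_1\in\HH_{J_\eta,b_0}$. By \eqref{key}, $|Z_r(z_1)|\leq2$ for $r>|z_1|$, so $Z_{r_k}(z_1)$ converges for some sequence $r_k\to\infty$. Then $Z_{r_k}$ converges pointwise to some $Z\in\V$, and \eqref{key} gives $|Z-I_n|\leq\eps(b)$ on all of $\HH_{J_\eta,b}$, for every $b\geq b_0$. By \eqref{sector},
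\[
|Z(z)-I_n|\leq\eps(|z|\sin\eta)\qquad\text{if }\arg z\in\Theta_J\text{ and }|z|\sin\eta\geq b_0.
\]
The right-hand side tends to $0$ as $|z|\to\infty$.

\smallskip
\noindent\emph{Conclusion.} Any two compact subintervals of $I$ lie in a third, so by uniqueness $Z$ does not depend on $J$. The solution $Y=Ze^{Q}$ of \eqref{ode} is invertible wherever $Z$ is close to $I_n$, and hence everywhere. \qed

\begin{proof}[Proof of Corollary \ref{rate}]
Let $z\in\ell_{\phi,c}$, with $\phi\in J$ and $c\geq b$. Apply \eqref{apriori}, with $N=\kappa=1$, to $Z=Ye^{-Q}$ and to segments $\gamma\ni z$ exhausting this line. Since $B_\gamma Z\to I_n$, we get $|Z(z)-I_n|\leq\eps_{J,1}(b)$, which is \eqref{bound}.

If $|R(t)|\leq C|t|^{-1-\delta}$ on $\HH_{J_\eta,a}$, then
\[
M_{J_\eta}(b)\leq C\int_\R(b^2+s^2)^{-(1+\delta)/2}\,ds=O(b^{-\delta}).
\]
The last claim follows from \eqref{sector} and from \eqref{bound}, used for $J_\eta$ and $b=|z|\sin\eta$.
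\end{proof}

\begin{rem}
We have read the ``closed intervals'' of \cite{CGM25} as compact ones. If $I$ is unbounded, one may also admit unbounded closed intervals $J\subseteq I$, in both the hypotheses and the conclusion. This reading is covered too. The proof of \eqref{bound} treats one line at a time and does not use the boundedness of $J$, and \eqref{asym} follows from \eqref{bound} and \eqref{sector}.
\end{rem}

\subsection{The case with parameters}\label{secparam}
Let $\Omega\subseteq\C^m$ be open and connected, and let $\La$ and $R$ be holomorphic on $\HH_{I,a}\times\Omega$, with $\La$ diagonal.

\begin{thm}\label{param}
Suppose that, for every $J$, \eqref{L} holds with $K_J$ and $s_{ij}$ independent of $\omega\in\Omega$, and that the limit \eqref{M} is uniform in $\omega$. Then the solution $Y(z,\omega)$ given by Theorem \ref{main} is holomorphic on $\HH_{I,a}\times\Omega$, and \eqref{asym} is uniform in $\omega$. If $R=O(|z|^{-1-\delta})$ on each $\HH_{J,a}$ uniformly in $\omega$, with $\delta>0$, then the error term is $O(|z|^{-\delta})$ uniformly in $\omega$.
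\end{thm}

\begin{proof}
Replace $M_J(b)$ by its supremum over $\omega$. Then all the paths and constants of Section \ref{secproof}, and the point $z_1$, are independent of $\omega$. This gives the claims on uniformity.

Let $\Phi(z,\omega)$ be the solution of \eqref{ode} with $\Phi(z_1,\omega)=I_n$. Both $\Phi$ and $Q$ are holomorphic in $(z,\omega)$, as solutions of linear Cauchy problems with holomorphic coefficients. For each $\omega$, the element of $\V$ with value $A$ at $z_1$ is
\[
\Phi(z,\omega)\,A\,e^{Q(z_1,\omega)-Q(z,\omega)}.
\]
So \eqref{bvp} is an invertible linear system for $A=Z_r(z_1,\omega)$, with coefficients holomorphic in $\omega$. By Cramer's rule $Z_r(z_1,\cdot)$ is holomorphic on $\Omega$, and it is bounded by $2$ for $r>|z_1|$. By Montel's theorem, the sequence $r_k$ can be chosen so that $Z_{r_k}(z_1,\cdot)$ converges locally uniformly on $\Omega$. Its limit $Z(z_1,\cdot)$ is then holomorphic, and so is $Y(z,\omega)=\Phi(z,\omega)Z(z_1,\omega)e^{Q(z_1,\omega)}$.
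\end{proof}

\end{document}
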